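# The orbifold Bogomolov–Miyaoka–Yau inequality for K3 surfaces in all characteristics: uniformisation and a sharp gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** A complex K3 surface with rational double points has orbifold Euler number e ≥ 0, with equality exactly for quotients of tori. We determine the characteristics p in which these statements hold. The inequality holds for all such surfaces if and only if p = 0 or p ≥ 17. The description of e = 0 holds if and only if p = 0 or p ≥ 7. Both hold in every characteristic when the singularities are tame. There are then exactly 22 configurations with e = 0, compared with ten over ℂ. We also prove a sharp gap: for tame singularities, e < 1/840 already forces the surface to be a quotient of an abelian surface, and in characteristic zero e < 1/40 suffices.

## 1. Introduction

Let k be an algebraically closed field of characteristic p ≥ 0. A *normal K3 surface* is a projective surface X with only rational double points whose minimal resolution Y is a K3 surface. The exceptional curves span a negative definite root lattice R ⊂ Pic Y, the *type* of X. Its rank r is at most 21.

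For C = A_n, D_n, E_6, E_7, E_8, put γ(C) = n+1, 4(n−2), 24, 48, 120 respectively. The orbifold Euler number, or orbifold second Chern number, is

$$e(X)=e(R)=24-\sum_C\Big(\operatorname{rk}C+1-\frac1{\gamma(C)}\Big),$$

where C runs over the irreducible components of R. Since K_X = 0, the orbifold Bogomolov–Miyaoka–Yau inequality reads e(X) ≥ 0.

We call X and R *tame* if p divides no γ(C). This is automatic for p = 0 and for p ≥ 23. An *abelian quotient* is a surface A/G, where A is an abelian surface and G is a finite group of automorphisms of the variety A acting freely outside a finite set. The group need not fix a point.

### Previous results

Over ℂ, one has e(X) ≥ 0, with equality exactly for torus quotients (Kobayashi–Todorov [KT], Roulleau [Ro]). Roulleau, completing work of Nikulin, Bertin, Fujiki and Garbagnati, showed that exactly ten types have e = 0. He characterised the corresponding generalised Kummer surfaces by their curves and by their Picard lattices. The equality case has since been extended to complex klt pairs of any dimension [CGG], and Jo–Park [JP] have proved a version for symplectic 4-orbifolds.

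In characteristic p, Katsura [Ka], Rybakov [Ry] and Gonzalez-Hernandez [GH] classified the K3 quotients A/G in which G fixes the origin. This gives 17 tame types. The converse problem is to recover A from the singularities. It was solved for particular types: sixteen nodes by Nikulin's argument, and nine cusps by Katsura–Schütt [KS].

There are also computer classifications of the types of normal K3 surfaces [Sh1, Sh2, SZ2, GPP]. In the ranges they cover, numerical bounds on e could be extracted from them. They do not give uniformisation in characteristic p, and we do not use their tables.

### New results

**Theorem A.** *Let X be a normal K3 surface over k.*

1. *If X is tame or p ≥ 7, then e(X) = 0 if and only if X is an abelian quotient.*
2. *If X is tame or p ≥ 17, then either e(X) = 0 or e(X) ≥ 1/840. If moreover r ≠ 20, for instance if p = 0, then either e(X) = 0 or e(X) ≥ 1/40.*
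3. *All these bounds are optimal. Without tameness, (1) fails for p = 2, 3, 5, and e(X) < 0 occurs for every prime p ≤ 13. The value 1/40 occurs for p = 0. The value 1/840 occurs, with X tame, for every p ≥ 11 such that 21 is not a square modulo p.*

Write C_n for the cyclic group of order n and Q_n for the binary dihedral group of order n. Write 2T, 2O, 2I for the binary tetrahedral, octahedral and icosahedral groups.

**Theorem B.** *A tame type R with e(R) = 0 occurs on a normal K3 surface over k if and only if it is one of the 22 types in Table 1 and p satisfies the condition listed there. For such R and a smooth K3 surface Y, the following are equivalent:*

1. *Y is the minimal resolution of an abelian quotient A/G of type R, with G as in the table;*
2. *Y contains a configuration of (−2)-curves of type R;*
3. *Pic Y has a primitive negative definite sublattice with root system R.*

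**Table 1.**

| G | G fixes a point | G fixes no point | condition |
|---|---|---|---|
| C_2 | 16A_1 | | |
| C_3 | 9A_2 | | |
| C_4 | 4A_3+6A_1 | | |
| C_6 | A_5+4A_2+5A_1 | | |
| Q_8 | 4D_4+3A_1 or 2D_4+3A_3+2A_1 | 6A_3+A_1 | |
| Q_12 | D_5+3A_3+2A_2+A_1 | | |
| 2T | E_6+D_4+4A_2+A_1 | A_5+2A_3+4A_2 | |
| C_8 | 2A_7+A_3+3A_1 | | p ≡ ±3 mod 8 |
| Q_16 | 2D_6+D_4+A_3+A_1 | **A_7+D_4+3A_3** | p ≡ ±3 mod 8 |
| 2O | E_7+D_6+A_3+2A_2 | **A_7+D_5+D_4+2A_2** | p ≡ ±3 mod 8 |
| C_12 | A_11+A_3+2A_2+2A_1 | | p ≡ ±5 mod 12 |
| Q_24 | D_8+D_4+2A_3+A_2 | | p ≡ ±5 mod 12 |
| C_5 | 5A_4 | | p ≡ ±2 mod 5 |
| C_10 | A_9+2A_4+3A_1 | | p ≡ ±2 mod 5 |
| Q_20 | D_7+A_4+3A_3 | | p ≡ ±2 mod 5 |
| 2I | E_8+D_4+A_4+2A_2 | **D_7+D_5+A_4+2A_2** | p ≡ ±2 mod 5 |

The first seven rows are the complex types. The three bold types are generalised Kummer surfaces outside the classification in [Ry, GH]. They are the characteristic p counterparts of the two types studied in [Ro].

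A *tame quotient singularity* is formally isomorphic to 𝔸²/Γ, where Γ ⊂ GL_2(k) has order prime to p and acts freely outside the origin. For a surface S with such singularities, put e(S) = χ(S) − Σ_x (1 − 1/|Γ_x|), where χ is the ℓ-adic Euler characteristic. By [Ar2], a tame rational double point of type C is such a singularity, with |Γ| = γ(C). So the two definitions of e agree.

**Corollary C.** *Let p ≠ 2, 3, and let S be a projective surface with tame quotient singularities and K_S ≡ 0. Then e(S) ≥ 0, with equality if and only if S is an abelian quotient.*

The main difficulty is rank 20, where the configuration does not exist in characteristic zero. We pass to a cover on which R is primitive in the Picard lattice. This is the idea of maximal quasi-étale covers [GKP], and a similar reduction is used in [JP]. Over ℂ, a primitive R always has e > 0. In characteristic p there are exactly two tame exceptions, and we uniformise them with Ogus's Torelli theorem. No computer calculation is needed.

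## 2. Lattice preliminaries

For a lattice L, let d(L) = |det L|. For a prime ℓ, let l_ℓ(L) be the minimal number of generators of the ℓ-part of L^∨/L. We use the gluing of even lattices along discriminant forms [Ni, §1.4–1.6], and the following facts about N = Pic Y for a K3 surface Y.

**(K1)** For ℓ ≠ p, the space N/ℓN with the quadratic form x²/2 embeds in the split quadratic space of dimension 22 over 𝔽_ℓ. Indeed, the Kummer sequence embeds it in H²(Y, μ_ℓ). By lifting to characteristic zero [De], this group is the K3 lattice modulo ℓ.

**(K2)** If rk N ≥ 21, then p > 0, rk N = 22, and N^∨/N ≅ (ℤ/p)^{2σ} with σ ≥ 1. For odd p, every even lattice of signature (1,21) with discriminant group (ℤ/p)² is the Picard lattice of a K3 surface over k. See [Ar1, RS] and [Sh1, §2].

**(K3)** If h ∈ N and h² > 0, then Y is the minimal resolution of a normal K3 surface whose type is the root system of h^⊥ [Sh1, Proposition 2.1]. The same therefore holds for the root system of any primitive negative definite sublattice K ⊂ N. To see this, use the local finiteness of root hyperplanes in the positive cone to choose h ∈ K^⊥ orthogonal to no root outside K.

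Now let X be a normal K3 surface of type R. Put

$$t=22-r,\qquad \bar R=N\cap(R\otimes\mathbb Q),\qquad c_\ell=\dim_{\mathbb F_\ell}(\bar R/R)[\ell],\qquad l_\ell=l_\ell(R).$$

The *weight* of a class in R^∨/R is the minimum of |v²| over its representatives v. Weights add over the components of R.

**Lemma 2.1.** *Every nonzero class of R̄/R has weight at least 4. For ℓ ≠ p we have l_ℓ ≤ t + 2c_ℓ.*

*Proof.* For the first claim (cf. [Sc]), it suffices to show that every root v ∈ R̄ lies in R. By Riemann–Roch we may assume that v is effective. Subtract the exceptional components of an effective representative. The remaining divisor D lies in R⊗ℚ and meets each exceptional curve nonnegatively. So its class is a nonpositive combination of these curves. Intersecting with an ample class gives D = 0.

The image of R in N/ℓN has dimension r − c_ℓ, and its radical has dimension l_ℓ − c_ℓ. By (K1), l_ℓ − c_ℓ ≤ 22 − (r − c_ℓ). ∎

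The following tests are elementary forms of Nikulin's embedding conditions.

**Lemma 2.2.** *Suppose that R is tame and primitive in N. Then l_ℓ ≤ t for every prime ℓ. Moreover:*

- **(a_ℓ)** *If ℓ is odd and R = tA_{ℓ−1} + R′, then −d(R′) is a nonzero square modulo ℓ.*
- **(b)** *If t = 2 and R = A_2 + E_6 + R′, then d(R′) ≡ 1 mod 3.*
- **(c)** *Suppose that l_2 = t and that each component of even determinant is A_3 or D_4. Let S be obtained by replacing each of these components by A_2. Then d(S) ≡ ±1 mod 8.*

*Proof.* Tameness gives p ∤ d(R), so the first claim follows from Lemma 2.1.

Suppose l_ℓ = t. In the split space of (K1), the subspace W = R/ℓR has codimension t, and its radical P has dimension t. Thus W = P^⊥. The quadratic form vanishes on P: this is clear for odd ℓ, and in case (c) the radical is spanned by vectors of square −4. Hence W/P is split.

If S ⊂ R has rank r − t = 22 − 2t and ℓ ∤ d(S), then S/ℓS ≅ W/P. For odd ℓ, being split means that (−1)^{11−t}d(S) is a square. For ℓ = 2 it means that d(S) ≡ ±1 mod 8, which proves (c). For (a_ℓ), take S = tA_{ℓ−2} + R′. For (b), take S = A_1 + D_5 + R′. ∎

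Explicitly, (a_3) requires d(R′) ≡ 2 mod 3, (a_5) requires d(R′) ≡ ±1 mod 5, and (a_7) requires d(R′) ≡ 3, 5 or 6 mod 7.

**Lemma 2.3.** *Every negative definite sublattice of N of rank 21 has determinant divisible by p. In particular, r ≤ 20 if X is tame.*

*If X is tame and r = 20, then p > 0. If in addition p is odd, then σ = 1, the plane N^∨/N is anisotropic, and d(R) is not a square modulo p.*

*Proof.* In these situations rk N ≥ 21, so (K2) applies. A sublattice of determinant prime to p splits off N⊗ℤ_p, and its complement has rank at least 2σ. This proves the first claim.

For r = 20 it gives σ = 1 and N⊗ℤ_p = (R⊗ℤ_p) ⊥ M(p), with M unimodular of rank 2. A nonzero isotropic class in N^∨/N would give an even unimodular lattice of signature (1,21), which does not exist. So −det M is a nonsquare. Since det N = −p², the units d(R) and −det M have the same square class. ∎

## 3. Primitive configurations

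We call the following two types *icosahedral*:

$$I_1=E_8+D_4+A_4+2A_2,\qquad I_2=D_7+D_5+A_4+2A_2.$$

**Proposition 3.1.** *If R is tame and primitive in N, and e(R) ≤ 0, then R is icosahedral.*

*Proof.* By Lemma 2.3, t ≥ 2. Below, a notation such as "(a_3): 280" means that the named test excludes the type, the relevant determinant being 280.

**Step 1: t ≥ 3.** For an irreducible type C, put

$$\varepsilon(C)=\tfrac15\operatorname{rk}C+\tfrac3{10}l_2(C)+\tfrac4{15}l_3(C)-1+\tfrac1{\gamma(C)}.$$

Then ε vanishes on A_1, A_2, A_4. It equals 3/20, 12/35, 23/60 on A_3, A_6, D_5 respectively, and it exceeds 1/2 on all other types. We have the identity

$$e(R)=\frac{19t}{30}-\frac{12}5+\frac3{10}(t-l_2)+\frac4{15}(t-l_3)+\sum_C\varepsilon(C).$$

So e(R) > 0 if t ≥ 4.

For t = 3, the last three terms sum to at most 1/2. Since l_2 ≡ r mod 2, this forces l_2 = 3 and l_3 ∈ {2,3}.

If l_3 = 2, then Σε ≤ 7/30. Thus A_6 and D_5 do not occur, and A_3 occurs at most once. Rank 19 forces R = 3A_1+2A_2+3A_4, which is excluded by (a_5): 72.

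If l_3 = 3, the components of even determinant form one of

3A_1, 2A_1+A_3, 3A_3, A_1+2A_3, 2A_1+D_5.

In the last two cases rank 19 forces a component A_6, and then Σε > 1/2. The other three cases are excluded as follows:

- 3A_1+3A_2+A_4+A_6, by (a_3): 280;
- 2A_1+A_3+3A_2+2A_4, by (a_3): 400;
- 3A_3+3A_2+A_4, by (c): 3645.

**Step 2: setup for t = 2.** Let n be the number of components, and put s(R) = Σ 1/γ(C). Then e(R) = 4 − n + s(R), so n ≥ 5.

Write R = P + Q, where P collects the components of even determinant and Q those of odd determinant. Since l_2 ≤ 2 and r is even, P is zero, a single D_{2j}, or a sum of two components of odd rank.

The components of Q are of type A_{2j}, E_6 or E_8. At most two are A_4, and at most two components of R have determinant divisible by 3. Hence Q has at most five components. The possibilities with four or five components are those in the following table.

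| rk Q | Q | exclusion when P has two components |
|---|---|---|
| 12 | 2A_2+2A_4 | see Step 3 |
| 14 | 2A_2+A_4+A_6 | P = A_1+D_5, (a_3): 280; P = 2A_3, (c): 2835 |
| 16 | 2A_2+A_4+E_8 | (a_3): 40 |
| 16 | 2A_2+2A_6 | (a_7): 72 |
| 16 | A_2+2A_4+A_6 | (a_5): 168 |
| 16 | A_2+2A_4+E_6 | (a_5): 72 |
| 18 | 2A_2+A_4+A_10 | (a_3): 220 |
| 18 | 2A_2+A_6+E_8 | (a_3): 28 |
| 18 | A_2+2A_4+A_8 | (a_5): 108 |
| 18 | A_2+2A_4+E_8 | (a_5): 12 |
| 18 | A_2+A_4+2A_6 | (a_7): 60 |
| 18 | A_2+A_4+A_6+E_6 | (b): 140 |
| 18 | 2A_2+2A_4+A_6 | (a_3): 700 |
| 20 | 2A_2+2A_4+E_8 or 2A_2+A_4+2A_6 | here P = 0 |

**Step 3: n ≥ 6.** If Q has five components, then rk P ≤ 2. So in all cases P has two components. We have P = A_1+A_3 when rk Q = 16, and P = 2A_1 when rk Q = 18. The last column excludes all rows except the first. In the first row P has rank 8 and no component A_5, so d(P) = 2^a. Test (a_3) requires a to be odd, while (a_5) requires a to be even.

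**Step 4: n = 5, and Q has at least four components.** Now s(R) ≤ 1. The rows of rank 12, 14 and 20 have s(Q) > 1. So P = D_4 and rk Q = 16. The four rows of rank 16 give, in order,

s(R) = 1, 181/168, 841/840, 9/10.

The first is I_1. The last is excluded by (c): 675.

**Step 5: n = 5, and Q has three components.** Again s(P) + s(Q) ≤ 1. The rank of Q is at least 8. We go through the ranks of P.

*Rank 2.* Here s(P) = 1, which is impossible.

*Rank 4.* We need s(Q) ≤ 1/4. So Q contains no A_2, and its components have ranks (4,4,8) or (4,6,6). Then s(Q) ≥ 1/5 + 2/24 > 1/4.

*Rank 6.* Either P = 2A_3 and s(P) = 1/2, or s(P) ≥ 7/12. The ranks in Q are (2,2,10), (2,4,8), (2,6,6) or (4,4,6). The only allowed Q with s(Q) ≤ 1/2 is 2A_4+E_6, with s(Q) = 53/120. Then P = 2A_3, which is excluded by (a_5): 48.

*Rank 8.* Here s(P) ≥ 1/3, and the ranks in Q are (2,2,8) or (2,4,6). The only Q with s(Q) ≤ 2/3 is A_2+A_4+E_6, with s(Q) = 23/40. Then P contains no A_1, and it contains no A_5 because l_3 ≤ 2. So P = A_3+D_5, which is excluded by (b): 80.

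*Rank 10.* We have s(2D_5) = 1/6 and s(A_5+D_5) = 1/4, and otherwise s(P) ≥ 13/48. If Q = 2A_2+A_6, then s(P) ≤ 4/21. So P = 2D_5, which is excluded by (a_3): 112. Otherwise Q = A_2+2A_4 and s(P) ≤ 4/15. So P is 2D_5 or A_5+D_5, which are excluded by (a_5): 48 and 72.

*Rank 12.* Here Q = 2A_2+A_4 and s(P) ≤ 2/15. So P is D_5+E_7 or D_5+D_7. The first is excluded by (a_3): 40. The second gives I_2. ∎

## 4. Quotients of abelian surfaces

An automorphism g of an abelian surface A has the form x ↦ g_0(x) + a, where g_0 fixes the origin. We call an action of a finite group G ≠ 1 *admissible* if p ∤ |G| and g ↦ dg_0 embeds G in SL(Lie A).

**Lemma 4.1.** *Suppose that a normal K3 surface is an abelian quotient A/G, and that p ∤ |G| or p ≥ 7. Then it is the quotient of an abelian surface by an admissible action.*

*Proof.* After dividing by the normal subgroup of translations, we may assume that G embeds in Aut(A,0). An automorphism of prime order ℓ of (A,0) satisfies ℓ − 1 ≤ 4, so p ∤ |G| in both cases. The representation on Lie A is therefore faithful. It has determinant one, because G preserves the pullback of the 2-form of the K3 surface. ∎

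**Proposition 4.2.** *The quotient by an admissible action of G is a tame normal K3 surface, and G and its type are as in Table 1.*

*Proof.* For g ≠ 1, the map dg_0 − 1 is invertible, so g_0 − 1 is a separable isogeny. If g has order m, it follows that g_0 has characteristic polynomial Φ_m^{4/φ(m)}, and that g has Φ_m(1)^{4/φ(m)} fixed points:

| m | 2 | 3 | 4 | 5 | 6 | 8 | 10 | 12 |
|---|---|---|---|---|---|---|---|---|
| fixed points | 16 | 9 | 4 | 5 | 1 | 2 | 1 | 1 |

Finite subgroups of SL_2(k) of order prime to p are cyclic or binary polyhedral. So G is one of the groups in Table 1. If |G| is odd, the type is 9A_2 or 5A_4. Otherwise let z be the unique involution of G.

*Stabilisers of odd order.* The subgroups of order 3 are conjugate, and each fixes eight points not fixed by z. These give 24/|N_G(C_3)| singularities A_2. That number is four for C_6 and 2T, two for C_12, Q_12, 2O and 2I, and one for Q_24. Likewise there are 20/|N_G(C_5)| singularities A_4: two for C_10, and one for Q_20 and 2I.

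*Stabilisers of even order.* The group H = G/⟨z⟩ acts on the 16 fixed points of z. Its elements of order 2, 3, 4, 5, 6 fix 4, 1, 2, 1, 1 points respectively. An orbit with cyclic stabiliser of order m gives A_{2m−1}. A dihedral stabiliser of order 2m ≥ 4 gives D_{m+2}. The stabilisers 𝔄_4, 𝔖_4, 𝔄_5 give E_6, E_7, E_8. We determine the orbit sizes, writing multiplicities as exponents.

- *H cyclic of order 1, …, 6.* The fixed point numbers give 1¹⁶; 1⁴2⁶; 1·3⁵; 1²·2·4³; 1·5³; 1·3·6².

- *H = C_2².* If H fixes a points, each involution accounts for (4−a)/2 orbits of size 2. So a = 4, 2 or 0, and the orbits are 1⁴4³, 1²2³4² or 2⁶·4.

- *H dihedral of order 6, 10 or 12.* The unique fixed point of the rotation subgroup is fixed by H. Counting the other fixed points of the involutions gives 1·3³·6, 1·5³ and 1·3·6² respectively.

- *H dihedral of order 8.* A rotation ρ of order 4 fixes two points. The element ρ² fixes two more, which form an orbit with stabiliser C_2². The other twelve points have stabilisers of order at most 2. If H fixes the first two points, counting the fixed points of reflections gives 1²·2·4·8. If H exchanges them, it gives 2²4³, with stabilisers C_4 and C_2² on the two small orbits.

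- *H = 𝔄_4.* An element of order 3 has only one fixed point, so the normal subgroup C_2² has a = 4 or a = 0. The orbits are 1·3·12 or 4·6².

- *H = 𝔖_4.* Consider the orbits of 𝔄_4. In the case 1·3·12, all three are H-stable. In the case 4·6², the orbit of size 4 has stabiliser 𝔖_3. An element of order 4 therefore has its two fixed points in the other orbits, so both of these are H-stable. It fixes two points of H/C_4 and none of H/C_2². So exactly one of the two stabilisers is cyclic.

- *H = 𝔄_5.* If H fixes a point, all other stabilisers have order prime to 15, which gives 1·15. Otherwise, the unique fixed point of a subgroup of order 5 or 3 has as stabiliser its normaliser, a maximal subgroup of order 10 or 6. This gives 6·10.

These are the types in Table 1. The invariant 2-form trivialises the canonical bundle of the minimal resolution. That surface has b_2 > 16, so it is a K3 surface [BM]. ∎

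**Proposition 4.3.** *Every tame type in Table 1 arises from an admissible action whenever p satisfies the listed condition.*

*Proof.* **Actions fixing the origin.** These are known [Ka, Ry]. We recall a construction, since we need its details.

Let G̃ be one of Q_12, 2T, 2O, Q_24, 2I. Let B be its ℚ-span in Hamilton's quaternions, a division algebra.

For Q_12 and 2T, the algebra B has centre ℚ and contains ℚ(i). So B ⊂ M_2(ℚ(i)) ⊂ End⁰(E²), where E is the elliptic curve with j = 1728.

For 2O, Q_24 and 2I, we have B = (−1,−1)_F with F = ℚ(√2), ℚ(√3), ℚ(√5) respectively. This algebra ramifies exactly at the two real places, because 2 does not split in F. The condition in Table 1 says that p is inert in F. Then for a supersingular elliptic curve E, the algebra End⁰(E)⊗F has the same ramification. Again B ⊂ End⁰(E²).

Choose an integer m > 0 with mg ∈ End(E²) for all g ∈ G̃. Let A be the image of the map E² → (E²)^{G̃}, x ↦ (mg·x)_g. Permuting coordinates gives an action of G̃ on (A,0) which extends to an embedding B ⊂ End⁰(A).

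Let G ⊂ G̃ be nonabelian of order prime to p. Its representation on Lie A is faithful, hence irreducible. For g ∈ G, the central element g + g⁻¹ therefore acts by a scalar τ. If g ≠ ±1, then dg is not scalar, so its characteristic polynomial is x² − τx + 1. Thus G acts admissibly.

For p ≠ 2, each cyclic group needed lies in a binary dihedral group of order prime to p that is covered by this construction. For p = 2, only C_3 and C_5 are needed. Their generators have odd order and are conjugate in G̃ to their inverses, so they have determinant one.

The subgroup Q_8 ⊂ 2T fixes four points, by the orbit count for 𝔄_4. Let v ≠ 0 be one of them, and suppose that the image of x in A/⟨v⟩ is fixed by Q_8. Then x is fixed by a subgroup of index at most 2, hence by an element of order 4. So x is one of the four points. Thus Q_8 fixes exactly two points of A/⟨v⟩, which gives the second type for Q_8.

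**Actions fixing no point.** A cocycle c: G → A(k) defines an admissible action x ↦ gx + c(g). This action fixes a point exactly when c is a coboundary. So it suffices to show that H¹(G, A(k)) ≠ 0. Since H¹(±1, A(k)) = A(k)/2A(k) = 0, inflation gives

$$H^1(G,A(k))=H^1(G/{\pm1},A[2]).$$

This is a finite group killed by 2.

*G = Q_16.* The fixed points of C_8 form a group {0,v}. Take for c the homomorphism G → {0,v} with kernel C_8. The twisted action exchanges the two fixed points of C_8.

*G = 2I.* The central subring ℤ[(1+√5)/2] makes V = A[2] a plane over 𝔽_4. By the orbit count, 𝔄_5 is transitive on V∖{0}. It is perfect, so it preserves the nondegenerate alternating form Tr_{𝔽_4/𝔽_2}∘det. The quadratic forms with this polar form are a torsor under V^∨ ≅ V. An invariant one would be constant on V∖{0}, hence zero or anisotropic. Both are impossible for a nondegenerate form in four variables over 𝔽_2. So H¹(𝔄_5, V) ≠ 0.

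*G = 2T or Q_8.* In all the actions of 2T constructed above, the group ring acts through the Hurwitz order 𝒪. The ring 𝒪⊗ℤ_2 is the maximal order of a division algebra, so the 2-adic Tate module is free of rank one over it. Hence the 𝔄_4-module A[2] ≅ 𝒪/2𝒪 is independent of A and k. Restriction to a subgroup of odd index is injective on these cohomology groups. The icosahedral case, in characteristic 7 say, thus shows that H¹(𝔄_4, 𝒪/2𝒪) ≠ 0. Restricting further gives the claim for Q_8.

*G = 2O.* We have A(k)^{2T} = 0, so H¹(2O, A(k)) = H¹(2T, A(k))^{2O/2T}. This is nonzero, because an involution of a nonzero 𝔽_2-vector space has a nonzero fixed vector. ∎

## 5. The icosahedral types

We use Ogus's Torelli theorem [Og1, Og2] in the following form. Let p ≥ 5, and let Y have Picard number 22 and σ = 1. The kernel of c_1: N⊗k → H²_dR(Y) is an isotropic line in (pN^∨/pN)⊗k ≅ (N^∨/N)⊗k. Call it the *period line*. An isometry between the Picard lattices of two such surfaces is induced by an isomorphism if it preserves the ample cones and the period lines.

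**Proposition 5.1.** *A tame normal K3 surface of icosahedral type is an abelian quotient.*

*Proof.* Let X_1 be such a surface, of type R. We have r = 20 and d(R) = 180 or 720. Tameness and Lemma 2.3 give p ≥ 7 and p ≡ ±2 mod 5. By Proposition 4.3 there is an abelian quotient X_2 of the same type. We show that X_1 is isomorphic to X_2 or to its Frobenius twist.

Let Y_i be the minimal resolutions, let R_i ⊂ N_i = Pic Y_i be the exceptional lattices, and put M_i = R_i^⊥. Every class of prime order in R^∨/R has weight at most 2. So R_i is primitive, by Lemma 2.1.

**Step 1: M_1 ≅ M_2.** We have R^∨/R ≅ (ℤ/m)² × ℤ/5, with m = 6 for I_1 and m = 12 for I_2. The lattice N_i is obtained by gluing R_i^∨/R_i anti-isometrically to the prime-to-p part of M_i^∨/M_i. The p-part of M_i^∨/M_i is (ℤ/p)².

Since M_i has rank 2, it follows that M_i = M_i′(mp), with M_i′ integral of determinant −5. The 2-part of the discriminant form of M_i determines whether M_i′ is even, so this parity depends only on R.

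Take a reduced Gram matrix of M_i′, with diagonal entries a, c and off-diagonal entry b, where |2b| ≤ |a| ≤ |c|. The equation b² − ac = 5 leaves only

$$\pm\begin{pmatrix}1&0\\0&-5\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}2&1\\1&-2\end{pmatrix},$$

up to the order and signs of the basis vectors. The first two are isometric, since 2² − 5 = −1. So there is exactly one lattice of each parity, and M_1 ≅ M_2.

**Step 2: (N_1,R_1) ≅ (N_2,R_2).** The two gluing maps differ by an isometry of R^∨/R. It suffices to lift every such isometry to R, and we can do this one prime at a time.

On the 5-part the isometries are ±1. On the 3-part they are the signed permutations of the generators of the two A_2. For D_4 they are induced by diagram automorphisms. For D_7+D_5 the form on (ℤ/4)² is −(7x²+5y²)/4 mod 2. Only ±(1,0) take the value −7/4, and only ±(0,1) take the value −5/4, so the isometries are sign changes. All of these lift. We obtain an isometry θ: N_1 → N_2 with θ(R_1) = R_2.

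**Step 3: ample cones.** We claim that no root v ∈ N_2∖R_2 is orthogonal to a vector of positive square in M_2⊗ℝ.

Otherwise R̃ = R_2 + ℤv is a negative definite root lattice of rank 21. Since R_2 is primitive in R̃, its Dynkin diagram is obtained from that of R̃ by deleting a vertex. The type A components of R are A_4, A_2, A_2. So every component A_j of R̃ has j ∈ {1,2,3,4,5,7}. Then d(R̃) has no prime factor greater than 5, which contradicts Lemma 2.3.

Let h_i ∈ M_i be the pullback of an ample class on X_i. After replacing θ by −θ if necessary, θ(h_1) and h_2 lie in the same half of the positive cone. By the claim, they have the same sign on each root outside R_2.

Compose θ with an element of the Weyl group of R_2, so that it matches the classes of the exceptional curves. This does not move θ(h_1). Now θ matches the effective roots and the positive cones, and hence the ample cones.

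**Step 4: periods.** By Lemma 2.3, the plane N_2^∨/N_2 is anisotropic over 𝔽_p. So it has two isotropic lines over k, and Frobenius exchanges them. Base change along the Frobenius automorphism of k preserves N_2, its ample cone and the exceptional classes, and it replaces the period line by the other isotropic line.

After twisting X_2 if necessary, θ therefore preserves the period lines. The twist is still an abelian quotient. Ogus's theorem gives an isomorphism Y_1 ≅ Y_2 matching the exceptional curves, so X_1 ≅ X_2. ∎

## 6. Uniformisation

A finite cover of normal surfaces is *quasi-étale* if it is étale outside a finite set.

**Lemma 6.1.** *Let S be a projective surface with tame quotient singularities.*

1. *If S′ → S is a quasi-étale Galois cover of degree m prime to p, then S′ has tame quotient singularities and e(S′) = m·e(S).*
2. *If S has a quasi-étale cover by an abelian surface, then S is an abelian quotient and e(S) = 0.*

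*Proof.* (1) The local groups of S′ are subgroups of those of S. We have e(S) = χ_c(S_reg) + Σ 1/|Γ_x|. The Euler characteristic χ_c is multiplicative in étale Galois covers of degree prime to p [Il]. The points over a singular point x contribute m/|Γ_x| in total. This gives the formula.

(2) The Galois closure is étale over the abelian surface by purity, so it is an abelian surface by the Serre–Lang theorem. Thus S = A/G. The stabilisers are the groups Γ_x, so the fixed points of each g ≠ 1 are isolated and reduced. The Lefschetz formula and χ(A) = 0 give

$$\chi(S)=\frac1{|G|}\sum_{g\ne1}\#\operatorname{Fix}(g)=\sum_x\Big(1-\frac1{|\Gamma_x|}\Big).\qquad∎$$

**Proposition 6.2.** *Let X be a tame normal K3 surface with e(X) ≤ 0. Then X is the quotient of an abelian surface by an admissible action, and e(X) = 0.*

*Proof.* Let π be the maximal prime-to-p quotient of the étale fundamental group of X_reg. The local groups have finite images in π. Choose an open normal subgroup π′ meeting each of these images trivially. Let X′ → X be the corresponding quasi-étale cover, with group G = π/π′.

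The surface X′ has tame rational double points and trivial canonical sheaf, and e(X′) ≤ 0. Its local groups map trivially to π′. A cyclic quasi-étale cover of X′ of degree prime to p has Galois closure of degree prime to p over X, so it corresponds to a subgroup of π′. Hence *every such cover of X′ is étale*.

The minimal resolution Y′ has trivial canonical bundle. By [BM], there are four cases.

*Y′ is abelian.* Then X′ = Y′, and Lemmas 4.1 and 6.1 apply.

*Y′ is a K3 surface.* Let R′ be the type of X′. The group Pic(X′_reg) = Pic(Y′)/R′ has no p-torsion, since p ∤ d(R′). An element of prime order ℓ ≠ p would define a connected cyclic quasi-étale cover of X′. That cover would be étale, contradicting the simple connectedness of Y′.

So R′ is primitive. By Proposition 3.1 it is icosahedral, and in particular p ≥ 7. By Proposition 5.1, X′ is an abelian quotient. Lemmas 6.1 and 4.1 now give the conclusion for X.

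*Y′ is an Enriques surface and p = 2.* The singularities are of type A_{2j}, with total rank at most 8. Each lowers e by at most 4/3 times its rank. So e(X′) ≥ 12 − 32/3 > 0, a contradiction.

*Y′ is hyperelliptic or quasi-hyperelliptic.* Then b_1 = b_2 = 2. Such a surface has no (−2)-curve: the curve would be orthogonal to an Albanese fibre, which is impossible in a hyperbolic lattice of rank 2. So X′ = Y′ and e(X) = 0.

In particular X is singular, so some g ∈ G of prime order ℓ has a fixed point. The surface Z = X′/⟨g⟩ has trivial canonical sheaf, e(Z) = 0, and singularities νA_{ℓ−1} with ν > 0. Its resolution contains (−2)-curves, and it is not an Enriques surface by the preceding computation. So Z is a normal K3 surface, and ν(ℓ − 1/ℓ) = 24.

This gives (ℓ,ν) = (2,16), (3,9) or (5,5), with b_2(Z) = 6, 4 or 2. Since b_2(Z) ≤ b_2(X′) = 2, we have ℓ = 5. But an automorphism of order 5 acts on the Albanese elliptic curve by a translation. Then b_1(Z) = 2, a contradiction. ∎

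Together with Lemma 6.1(2), this proves Theorem A(1) and the inequality e ≥ 0 for tame X.

**Proof of Theorem B.** By Propositions 6.2 and 4.2, a tame type with e = 0 that occurs is in Table 1. The types in the last nine rows have rank 20. Their determinants are 2, 3 or 5 times a square, according as the listed modulus is 8, 12 or 5. For p ≠ 2, Lemma 2.3 shows that the listed condition is necessary. For p = 2 the only tame type of rank 20 in the table is 5A_4, and its condition holds. Existence is Proposition 4.3.

For (1)⇒(3), take R̄ and use Lemma 2.1. The implication (3)⇒(2) is (K3). For (2)⇒(1), contract the configuration and apply Propositions 6.2 and 4.2. ∎

**Proof of Corollary C.** We first check that K_S is torsion of order prime to p. If S has only rational double points, then 12K_S ∼ 0 by [BM].

Otherwise the minimal resolution Z has K_Z ≡ −D, with D a nonzero effective exceptional ℚ-divisor. So Z is birationally ruled. If Z were irrational, the exceptional curves would lie in fibres of the ruling, and K_Z would have degree zero on a general fibre. This is absurd, so Z is rational. Let m be the product of the |Γ_x|. Then mK_S is Cartier and numerically trivial, hence trivial.

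The index-one cover S′ → S is therefore cyclic and quasi-étale, of degree prime to p. It has tame rational double points and trivial canonical sheaf. Since p ≠ 2, 3, it is an abelian surface or a normal K3 surface. Apply Proposition 6.2 and Lemma 6.1. ∎

## 7. The gap

Put Δ(C) = 12 rk C − 24 + 24/γ(C) ≥ 0, and extend Δ additively. Then

$$24\,e(R)=36(16-r)+\Delta(R).\tag{7.1}$$

The irreducible types with integral Δ are:

| C | A_1 | A_2 | A_3 | D_4 | D_5 | A_5 | E_6 | A_7 | D_8 | A_11 |
|---|---|---|---|---|---|---|---|---|---|---|
| Δ | 0 | 8 | 18 | 27 | 38 | 40 | 49 | 63 | 73 | 110 |

The other types of rank at most 10 are:

| C | A_4 | D_6 | A_6 | E_7 | D_7 | E_8 | A_8 | D_9 | A_9 | D_10 | A_10 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| Δ | 28.8 | 49.5 | 51+3/7 | 60.5 | 61.2 | 72.2 | 74+2/3 | 84+6/7 | 86.4 | 96.75 | 98+2/11 |

For D_11, D_12, A_12, D_13, A_13 the values are 108+2/3, 120.6, 121+11/13, 132+6/11, 133+5/7. In rank at least 14 we have Δ ≥ 144.5.

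Write R = L + R_0, where L collects the components with nonintegral Δ.

**Proposition 7.1.** *If r ≤ 20 and e(R) > 0, then e(R) ≥ 1/840.*

*Proof.* Suppose not. By (7.1), Δ(L) < 144 + 1/35, and the fractional part of Δ(L) lies strictly between 0 and 1/35. So its denominator exceeds 35.

Suppose that a component of L has denominator 11 or 13. That component has Δ > 98, and the bound forces L = A_10+A_4. The fractional part is then 54/55.

Otherwise all denominators lie in {2,3,4,5,7}, so at least three different ones occur. The bound forces L = A_4+A_6+D_6 or L = A_4+A_6+E_7. The fractional part is then 51/70.

Both values exceed 1/35, a contradiction. ∎

**Proposition 7.2.** *If X is tame, r ≤ 19 and e(X) > 0, then e(X) ≥ 1/40.*

*Proof.* Suppose not. Then Δ(R) = 36j + f, with j = r − 16 ≤ 3 and 0 < f < 3/5. So L ≠ 0 and Δ(L) < 108.6. The condition on f rules out

L = A_4, 2A_4, A_8, D_9, D_10, D_7+A_4, E_8+A_4, 2D_6, D_6+A_6, 2A_6.

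The remaining L, with the required values of Δ(R_0) = 36j − ⌊Δ(L)⌋, are:

| L | Δ(R_0) | L | Δ(R_0) |
|---|---|---|---|
| 3A_4 or A_9 | 22 | E_7+A_4 | 19 |
| A_10 | 10 | D_7 | 11, 47 |
| A_8+A_4 | 5 | D_6 | 23, 59 |
| D_6+A_4 | 30 | A_6 | 21, 57 |
| D_6+2A_4 | 1 | E_7 | 12, 48 |
| A_6+A_4 | 28 | E_8 | 0, 36 |

Apart from the empty sum for 0, the only ways to write these numbers as sums of nonzero integral values of Δ are

59 = 27+4·8, 57 = 49+8, 48 = 6·8 = 40+8, 36 = 2·18.

The rank r = 16 + j determines the number of components A_1. Six types remain:

| R | t | ℓ | l_ℓ | upper bound for c_ℓ |
|---|---|---|---|---|
| D_6+D_4+4A_2+A_1 | 3 | 3 | 4 | 0 |
| E_7+6A_2 | 3 | 3 | 6 | 1 |
| A_6+E_6+A_2+5A_1 | 3 | 2 | 5 | 0 |
| E_7+A_5+A_2+5A_1 | 3 | 2 | 7 | 1 |
| E_8+10A_1 | 4 | 2 | 10 | 1 |
| E_8+2A_3+5A_1 | 3 | 2 | 7 | 1 |

We justify the last column using the weight bound of Lemma 2.1. A nonzero class of A_2 has weight 2/3. So in the first two rows, an element of order 3 in R̄/R involves at least six components. This gives c_3 = 0 and c_3 ≤ 1 respectively.

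The unique classes of order 2 of A_1, A_3, A_5, E_7 have weights 1/2, 1, 3/2, 3/2. In the last four rows these weights sum to 5/2, 11/2, 5 and 9/2. If c_2 ≥ 1, the sum must be at least 4. If c_2 ≥ 2, it must be at least 6: the three nonzero elements of a plane have total weight at least 12, and each component contributes to at most two of them.

In every row l_ℓ > t + 2c_ℓ, and ℓ ≠ p by tameness. This contradicts Lemma 2.1. ∎

**Remark.** This proof also applies to nonprojective complex K3 surfaces. There r ≤ 19, and in Lemma 2.1 one uses a Kähler class and H²(Y,ℤ). So in the theorem of [KT, Ro], the hypothesis e = 0 can be weakened to e < 1/40.

## 8. End of the proof of Theorem A

Parts (1) and (2) are now proved for tame X.

### Part (1) for p ≥ 7

An abelian quotient is tame by Lemma 4.1 and Proposition 4.2. It remains to show that e(X) = 0 implies tameness.

If e(X) = 0, then Σ 1/γ(C) is an integer. Suppose that some components have p | γ(C). Since r ≤ 21, either there is only one such component, or they form one of the following sums:

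- 2A_10, with p = 11;
- 2A_6, 3A_6, A_6+D_9, 2A_6+D_9, 2D_9 or A_6+A_13, with p = 7.

The corresponding sums of 1/γ are 2/11, 2/7, 3/7, 5/28, 9/28, 1/14 and 3/14. In every case, including that of a single component, p divides the denominator. So Σ 1/γ(C) is not an integer, a contradiction.

### Part (2) for p ≥ 17

If X is not tame, then R has a component A_16, A_18, D_19 or D_21. We use (7.1).

The last three types have Δ > 192, so e > 1/2. We have Δ(A_16) > 168, so e > 1 if A_16 occurs and r ≤ 20.

Finally, let R = A_16 + R′ with rk R′ = 5. If R′ is 5A_1 or A_2+3A_1, then c_2 = 0 and l_2 ≥ 3 > t, which contradicts Lemma 2.1. Otherwise Δ(R′) ≥ 16, and e > 1/6.

### Part (3)

**Negative Euler number.** There are normal K3 surfaces of type 21A_1 for p = 2 [DKo], and of type 10A_2 for p = 3 [SZ1]. Both have e < 0.

For the other primes we use types of rank 21. These were classified in [Sh1], but we verify existence directly. The class [j] ∈ A_{m−1}^∨/A_{m−1} = ℤ/m has square −j(m−j)/m mod 2. Adjoin to R ⊥ ℤh the classes h/m + [j] listed below.

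| p | R | h² | pairs (m,j) | e(R) |
|---|---|---|---|---|
| 5 | A_8+A_6+A_4+A_3 | 1260 | (9,2), (7,3), (4,1) | −373/1260 |
| 7 | A_8+2A_6+A_1 | 18 | (9,4), (2,1) | −13/126 |
| 11 | A_10+A_6+A_4+A_1 | 770 | (7,3), (5,1), (2,1) | −51/770 |
| 13 | A_12+A_4+A_3+A_2 | 780 | (5,2), (4,1), (3,1) | −109/780 |

In each row the numbers m are pairwise coprime, and each h²/m² − j(m−j)/m is an even integer. We obtain an even lattice of signature (1,21) with discriminant group (ℤ/p)², in which h^⊥ = R. By (K2) and (K3), the type R occurs in characteristic p.

**Failure of (1) for p ≤ 5.** For p = 2 and p = 3, contracting only part of the above configurations gives the types 16A_1 and 9A_2. For p = 5, take the double plane branched along y⁵z = x⁶ + x²z⁴ (cf. [PS]). This sextic is smooth at infinity and has one A_4 point for each of the five roots of x⁵ + 2x. So the double plane has type 5A_4.

All three surfaces have e = 0. But A_{p−1} has trivial local fundamental group in characteristic p [Ar2]. So none of them has a smooth quasi-étale cover.

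**The value 1/40.** Mukai's group M_20, of order 960, acts symplectically on a smooth quartic surface defined over ℚ̄ [Mu]. By Lemma 6.1, the quotient has e = 24/960 = 1/40.

**The value 1/840.** Take R = A_6+D_4+2A_4+A_2, for which e(R) = 1/840. This type is suggested by the group PSL_3(𝔽_4), of order 24·840, which appears in [DKe].

Let p ≥ 11, with 21 a nonsquare modulo p. Choose η = ±1 with ηp ≡ 2 mod 3. By quadratic reciprocity, ηp is then a square modulo 7. Let M be the lattice with Gram matrix

$$10\eta p\begin{pmatrix}2&1\\1&-10\end{pmatrix}.$$

We compare the discriminant forms of M and R.

- At 2, both are (ℤ/2)², with value 1 on each nonzero element.
- At 5, both are split planes.
- At 3, generators have self-pairings −140ηp/3 and −2/3 modulo ℤ.
- At 7, generators have self-pairings −60ηp/7 and −6/7 modulo ℤ.

By the choice of η, the forms are anti-isometric at all four primes. Gluing gives an even lattice of signature (1,21), with discriminant group (ℤ/p)², containing R primitively. By (K2) and (K3), the tame type R occurs over k. This completes the proof of Theorem A. ∎

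## References

- [Ar1] M. Artin, *Supersingular K3 surfaces*, Ann. Sci. École Norm. Sup. 7 (1974).
- [Ar2] M. Artin, *Coverings of the rational double points in characteristic p*, in Complex Analysis and Algebraic Geometry, 1977.
- [BM] E. Bombieri, D. Mumford, *Enriques' classification of surfaces in char. p*, II, in Complex Analysis and Algebraic Geometry, 1977; III, Invent. Math. 35 (1976).
- [CGG] B. Claudon, P. Graf, H. Guenancia, *Equality in the Miyaoka–Yau inequality and uniformization of non-positively curved klt pairs*, arXiv:2305.04074.
- [De] P. Deligne, *Relèvement des surfaces K3 en caractéristique nulle*, in Lecture Notes in Math. 868, 1981.
- [DKe] I. Dolgachev, J. Keum, *Finite groups of symplectic automorphisms of K3 surfaces in positive characteristic*, Ann. of Math. 169 (2009).
- [DKo] I. Dolgachev, S. Kondō, *A supersingular K3 surface in characteristic 2 and the Leech lattice*, Int. Math. Res. Not. (2003).
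- [GH] A. Gonzalez-Hernandez, *The classification of generalised Kummer surfaces in positive characteristic*, arXiv:2608.21534.
- [GKP] D. Greb, S. Kebekus, T. Peternell, *Étale fundamental groups of Kawamata log terminal spaces, flat sheaves, and quotients of abelian varieties*, Duke Math. J. 165 (2016).
- [GPP] A. Garbagnati, M. Penegini, A. Perego, *Singular symplectic surfaces*, arXiv:2407.21173.
- [Il] L. Illusie, *Théorie de Brauer et caractéristique d'Euler–Poincaré (d'après P. Deligne)*, Astérisque 82–83 (1981).
- [JP] W. Jo, J. Park, *Topology of symplectic 4-orbifolds with vanishing canonical class*, arXiv:2611.36363.
- [Ka] T. Katsura, *Generalized Kummer surfaces and their unirationality in characteristic p*, J. Fac. Sci. Univ. Tokyo 34 (1987).
- [KS] T. Katsura, M. Schütt, *K3 surfaces with 9 cusps in characteristic p*, arXiv:1902.01579.
- [KT] R. Kobayashi, A. Todorov, *Polarized period map for generalized K3 surfaces and the moduli of Einstein metrics*, Tôhoku Math. J. 39 (1987).
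- [Mu] S. Mukai, *Finite groups of automorphisms of K3 surfaces and the Mathieu group*, Invent. Math. 94 (1988).
- [Ni] V. Nikulin, *Integral symmetric bilinear forms and some of their applications*, Math. USSR Izv. 14 (1980).
- [Og1] A. Ogus, *Supersingular K3 crystals*, Astérisque 64 (1979).
- [Og2] A. Ogus, *A crystalline Torelli theorem for supersingular K3 surfaces*, in Arithmetic and Geometry II, Progr. Math. 36, 1983.
- [PS] D. T. Pho, I. Shimada, *Unirationality of certain supersingular K3 surfaces in characteristic 5*, Manuscripta Math. 121 (2006).
- [Ro] X. Roulleau, *On generalized Kummer surfaces and the orbifold Bogomolov–Miyaoka–Yau inequality*, Trans. Amer. Math. Soc. 371 (2019), 7651–7668; arXiv:1708.09358.
- [RS] A. Rudakov, I. Shafarevich, *Surfaces of type K3 over fields of finite characteristic*, J. Soviet Math. 22 (1983).
- [Ry] S. Rybakov, *Generalized Kummer surfaces over finite fields*, arXiv:2404.00945.
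- [Sc] M. Schütt, *Divisibilities among nodal curves*, arXiv:1706.00570.
- [Sh1] I. Shimada, *Rational double points on supersingular K3 surfaces*, arXiv:math/0311057.
- [Sh2] I. Shimada, *On normal K3 surfaces*, arXiv:math/0607450.
- [SZ1] I. Shimada, D.-Q. Zhang, *K3 surfaces with ten cusps*, arXiv:math/0411425.
- [SZ2] I. Shimada, D.-Q. Zhang, *Dynkin diagrams of rank 20 on supersingular K3 surfaces*, arXiv:1408.5474.
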